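# One Riccati identity proves the Retakh–Rubtsov theorem on noncommutative Toda chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Retakh and Rubtsov proved that Hankel quasideterminants solve the doubly infinite noncommutative Toda chain with arbitrary initial data. We prove this by differentiating a Padé remainder once and comparing two coefficients. The proof uses no induction and no property of quasideterminants beyond their definition, and it works over any differential ring. We also give a short proof of their application to the noncommutative Painlevé II equation, and correct its statement for negative indices.

## 1. Statements and previous work

Let $R$ be an associative ring with $1$ and a derivation $f\mapsto f'$. Given $\phi,\psi\in R$, put $a_0=\phi$, $b_0=\psi$ and, for $n\ge1$,

$$
a_n=a_{n-1}'+\sum_{\substack{i+j=n-2\\ i,j\ge0}}a_i\psi a_j,\qquad
b_n=b_{n-1}'+\sum_{\substack{i+j=n-2\\ i,j\ge0}}b_i\phi b_j. \tag{1}
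$$

Let $A_n=(a_{i+j})_{i,j=0}^n$ and $B_n=(b_{i+j})_{i,j=0}^n$. For $n\ge0$, the corner quasideterminant of $A_n$ is, by definition,

$$
\theta_{n+1}=|A_n|_{nn}=a_{2n}-(a_n,\dots,a_{2n-1})\,A_{n-1}^{-1}\,(a_n,\dots,a_{2n-1})^{T}. \tag{2}
$$

It is *defined* when $A_{n-1}$ is invertible. The empty matrix $A_{-1}$ counts as invertible, so $\theta_1=\phi$. Define $\eta_{-n-1}=|B_n|_{nn}$ in the same way. The symbols $\theta_0^{-1}$ and $\eta_0^{-1}$ stand for $\psi$ and $\phi$ respectively.

**Theorem 1.** *For every $n\ge1$, each of the following equations holds whenever its terms are defined:*

$$
(\theta_n'\theta_n^{-1})'=\theta_{n+1}\theta_n^{-1}-\theta_n\theta_{n-1}^{-1}, \tag{T+}
$$

$$
(\eta_{-n}^{-1}\eta_{-n}')'=\eta_{-n}^{-1}\eta_{-n-1}-\eta_{-n+1}^{-1}\eta_{-n}. \tag{T−}
$$

For division rings this is the main theorem of Retakh and Rubtsov [RR, Theorem 2.1], where the existence of the terms is tacitly assumed.

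For the application, fix $x\in R$ with $x'=1$. The element $x$ need not be central. For a central $\beta$ with $\beta'=0$, the noncommutative Painlevé II equation is

$$
P(\beta):\qquad u''=2u^3-2xu-2ux+4\beta+2.
$$

Call $(\phi,\psi)$ a *$\beta$-pair* if

$$
\phi''=2(x-\phi\psi)\phi,\qquad \psi''=2\psi(x-\phi\psi),\qquad \psi\phi'-\psi'\phi=2\beta. \tag{3}
$$

These are the hypotheses of [RR, Theorem 3.2] with the inverses cleared.

**Theorem 2.** *Let $(\phi,\psi)$ be a $\beta$-pair and let $n\ge1$.*

1. *If $\theta_1,\dots,\theta_n$ are defined and invertible, then $\theta_n'\theta_n^{-1}$ solves $P(\beta+n-1)$.*
2. *If $\eta_{-1},\dots,\eta_{-n}$ are defined and invertible, then $-\eta_{-n}^{-1}\eta_{-n}'$ solves $P(\beta-n)$.*

*If $R$ is a division ring, it suffices that $\theta_n$, respectively $\eta_{-n}$, be defined and nonzero.*

In the arXiv text of [RR], part 2 has $\eta_{-n}'\eta_{-n}^{-1}$ in place of $-\eta_{-n}^{-1}\eta_{-n}'$. That version is false, as we show in Section 4.

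### Previous proofs

The only proof of Theorem 1 for general noncommuting $\phi,\psi$ that I know of is the original one. The later paper [BRRS] restates the theorem and refers to that proof. It introduces a three-index family $h_n(i,j)$ of "almost Hankel" quasideterminants. A formula for $h_n(i,j)'$, containing two convolution sums, is proved by induction using the noncommutative Sylvester identity. A further computation with that identity gives (T+). The Painlevé application then needs a separate long computation [RR, Lemmas 3.3 and 3.4].

Two special cases have other treatments.

* **Commutative $R$.** The theorem is due to Kajiwara, Masuda, Noumi, Ohta and Yamada [KMNOY], who use Jacobi's determinant identity. The generating function of the entries is tied to a Riccati equation in [JKM, KMO]. Peherstorfer, Spiridonov and Zhedanov [PSZ], working with orthogonal polynomials, show that the unrestricted Toda chain is equivalent to a Riccati equation for the Stieltjes function.
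* **The case $\psi=0$**, in which (1) is linear. The theorem is due to Gelfand and Retakh [GR]. For moments of matrix weights, the Toda equations are derived from orthogonal polynomials in [IKR, Li]. The proof in [Li] uses a three-term recurrence, its compatibility with the time evolution, and a derivative formula for quasideterminants.

### What is new

The main contribution is the proof in Section 2. It obtains the full noncommutative theorem from one identity, (6), whose verification takes one line. It needs no almost Hankel matrices, Sylvester or Jacobi identity, three-term recurrence, compatibility condition or induction. Because it treats each $n$ separately, it works over any ring and inverts only what the $n$-th equation itself inverts. Both special cases above are included.

Section 3 replaces the Painlevé computation by a short check that one Toda step takes a $\beta$-pair to a $(\beta+1)$-pair.

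The tools are classical. The link between quasideterminants and Padé approximation is in [GKLLRT, §8]. Substituting Padé approximants into a differential equation for the series is Laguerre's method; see [M] for Riccati equations. No result from these sources is assumed below.

## 2. Proof of Theorem 1

We work with formal Laurent series in $z^{-1}$ over $R$, where $z$ is central and the derivation acts on coefficients. Write $f\equiv h$ if $f-h$ is a polynomial in $z$. Write $O(z^{-k})$ for a series with no power of $z$ above $z^{-k}$.

Put $F=\sum_{k\ge0}a_kz^{-k-1}$. Coefficient by coefficient, the recursion (1) says that

$$
F'+F\psi F=zF-\phi. \tag{4}
$$

The definition (2) translates as follows.

**Lemma 3.** *Let $n\ge0$ and suppose that $\theta_{n+1}$ is defined. For each $\lambda\in R$ there is exactly one polynomial $p=\lambda z^n+(\text{lower terms})$ with $pF\equiv O(z^{-n-1})$. It satisfies*

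$$
pF\equiv\lambda\theta_{n+1}z^{-n-1}+O(z^{-n-2}).
$$

*Proof.* Let $p=\sum_{i=0}^n\xi_iz^i$ with $\xi_n=\lambda$. For $j\ge0$, the coefficient of $z^{-j-1}$ in $pF$ is $\sum_i\xi_ia_{i+j}$. It vanishes for all $j<n$ exactly when

$$
(\xi_0,\dots,\xi_{n-1})=-\lambda\,(a_n,\dots,a_{2n-1})A_{n-1}^{-1}.
$$

Its value for $j=n$ is then $\lambda\theta_{n+1}$, by (2). ∎

**The identity.** Suppose that $\theta_{n+1}$ is defined. Let $p_n=z^n+c_nz^{n-1}+\cdots$ be the polynomial of Lemma 3 for $\lambda=1$, so that $p_0=1$ and $c_0=0$. Split $p_nF$ into its polynomial part $q$ and its remainder $r$:

$$
p_nF=q+r,\qquad r=\theta_{n+1}z^{-n-1}+O(z^{-n-2}). \tag{5}
$$

Put $g=p_n'-q\psi$. If $n=0$, then $q=g=0$. If $n\ge1$, then $q=\phi z^{n-1}+\cdots$, so

$$
g=(c_n'-\phi\psi)z^{n-1}+(\text{lower terms}).
$$

Differentiating $r=p_nF-q$ and using (4), we get

$$
r'+r\psi F=(p_n'-q\psi)F+p_n(F'+F\psi F)-q'\equiv(g+zp_n)F. \tag{6}
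$$

Since $r\psi F=O(z^{-n-2})$, it follows that

$$
(g+zp_n)F\equiv\theta_{n+1}'z^{-n-1}+O(z^{-n-2}). \tag{7}
$$

We compare (7) with (5) in two ways.

**First comparison.** Suppose that $\theta_{n+1}$ is invertible and $\theta_{n+2}$ is defined. The polynomial

$$
g+zp_n-\theta_{n+1}'\theta_{n+1}^{-1}p_n
$$

is monic of degree $n+1$. By (5) and (7), its product with $F$ is $\equiv O(z^{-n-2})$. By the uniqueness in Lemma 3, it equals $p_{n+1}$. The coefficient of $z^n$ gives

$$
\theta_{n+1}'\theta_{n+1}^{-1}=c_n-c_{n+1}. \tag{8}
$$

**Second comparison.** Suppose instead that $n\ge1$ and that $\theta_n$ is defined and invertible. Subtracting $z$ times (5) from (7) gives

$$
gF\equiv-\theta_{n+1}z^{-n}+O(z^{-n-1}).
$$

So Lemma 3 applies to $g$, with $n-1$ in place of $n$ and $\lambda=c_n'-\phi\psi$. It gives $(c_n'-\phi\psi)\theta_n=-\theta_{n+1}$, that is,

$$
c_n'=\phi\psi-\theta_{n+1}\theta_n^{-1}. \tag{9}
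$$

Equation (9) also holds for $n=0$, where both sides vanish.

**Conclusion.** If the terms of (T+) are defined, then (8) is available at index $n-1$, and (9) at indices $n-1$ and $n$. Hence

$$
(\theta_n'\theta_n^{-1})'=c_{n-1}'-c_n'=\theta_{n+1}\theta_n^{-1}-\theta_n\theta_{n-1}^{-1}.
$$

For (T−), apply (T+) to the pair $(\psi,\phi)$ in the opposite ring $R^{\mathrm{op}}$. The sums in (1) are symmetric in $i$ and $j$, so the sequence produced is $(b_k)$. Transposition turns matrix products over $R$ into reversed products over $R^{\mathrm{op}}$, and $B_k^T=B_k$. Thus $B_k$ is invertible over one ring exactly when it is invertible over the other, and its corner quasideterminant is the same over both. Equation (T+) in $R^{\mathrm{op}}$ is therefore (T−) in $R$. ∎

## 3. Proof of Theorem 2

Write $\{a,b\}=ab+ba$. The next lemma is a noncommutative form of the classical Bäcklund transformation of Painlevé II (compare [O, KM]). The equations for $u,v,w$ in its proof are the symmetric system of [RR, §3.2].

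**Lemma 4.** *Let $(\phi,\psi)$ be a $\beta$-pair with $\phi$ invertible. Put $u=\phi'\phi^{-1}$, $v=\phi\psi$ and $w=u'+v$. Then $u$ solves $P(\beta)$, and $(w\phi,\phi^{-1})$ is a $(\beta+1)$-pair.*

*Proof.* The first equation of (3) gives $u'+u^2=2x-2v$, that is,

$$
v+w=2x-u^2. \tag{10}
$$

The third gives $\psi'=\psi u-2\beta\phi^{-1}$. From this and the derivative of (10),

$$
v'=\{u,v\}-2\beta,\qquad w'=2-\{u,u'\}-v'=2(\beta+1)-\{u,w\}.
$$

Therefore

$$
u''=w'-v'=4\beta+2-\{u,\,2x-u^2\},
$$

which is $P(\beta)$.

Now let $\Phi=w\phi$ and $\Psi=\phi^{-1}$. Then $\Phi\Psi=w$ and $\Psi'=-\Psi u$. Using (10) and the formula for $w'$, we find

$$
\Psi''=\Psi(u^2-u')=2\Psi(x-w),
$$

$$
\Psi\Phi'-\Psi'\Phi=\phi^{-1}\bigl(w'+\{u,w\}\bigr)\phi=2(\beta+1).
$$

Differentiating the last identity gives $\Psi\Phi''=\Psi''\Phi$. Since $\Psi$ is invertible, $\Phi''=2(x-w)\Phi$. ∎

**Part 1.** The pair $(\theta_1,\theta_0^{-1})=(\phi,\psi)$ is a $\beta$-pair. Suppose that $k<n$ and that $(\theta_k,\theta_{k-1}^{-1})$ is a $(\beta+k-1)$-pair. For this pair, (T+) says that $w=\theta_{k+1}\theta_k^{-1}$. By Lemma 4, $(\theta_{k+1},\theta_k^{-1})$ is a $(\beta+k)$-pair. Hence $(\theta_n,\theta_{n-1}^{-1})$ is a $(\beta+n-1)$-pair, and Lemma 4 gives the assertion.

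**Part 2.** In $R^{\mathrm{op}}$, the pair $(\psi,\phi)$ is a $(-\beta)$-pair. The Painlevé equation reads the same in $R$ and $R^{\mathrm{op}}$. By part 1, $\eta_{-n}^{-1}\eta_{-n}'$ solves $P(-\beta+n-1)$. If $u$ solves $P(\gamma)$, then $-u$ solves $P(-\gamma-1)$. So $-\eta_{-n}^{-1}\eta_{-n}'$ solves $P(\beta-n)$.

**Division rings.** It remains to show that if $\theta_n$ is defined and nonzero, then so are its predecessors. If $A_{k-1}$ and $\theta_{k+1}$ are invertible, then $A_k$ is invertible by block elimination. So $\theta_1,\theta_2,\dots$ are defined up to and including the first zero, if there is one. We show that no term after a zero is defined.

Let $\theta_{k+1}=0$, and take $r$ and $g$ from Section 2 at index $k$. Then $r=O(z^{-k-2})$, and (6) gives

$$
gF\equiv r'+r\psi F-zr=O(z^{-k-1}).
$$

Lemma 3 at index $k$ with $\lambda=0$ yields $g=0$, so $zr=r'+r\psi F$. Comparing highest powers of $z$ forces $r=0$. Thus $p_kF$ is a polynomial. This means that the nonzero row of coefficients of $p_k$, padded with zeros, annihilates $A_m$ for every $m\ge k$. Hence none of $\theta_{k+2},\theta_{k+3},\dots$ is defined. The statement for $\eta$ follows by passing to $R^{\mathrm{op}}$. ∎

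## 4. The correction for negative indices is necessary

Let $R=\mathbb H\otimes_{\mathbb R}\mathbb R(t)$ be the division ring of quaternion-valued rational functions, with derivation $d/dt$. Take

$$
x=t+\mathbf i,\qquad \phi=\mathbf j^{-1},\qquad \psi=\mathbf jx.
$$

Then $\phi\psi=x$, $\phi''=\psi''=0$ and $\psi\phi'-\psi'\phi=-1$. So (3) holds with $\beta=-\tfrac12$.

Since $\eta_{-1}=\psi$, the expression printed in [RR, Theorem 3.2(2)] is

$$
\eta_{-1}'\eta_{-1}^{-1}=\mathbf jx^{-1}\mathbf j^{-1}=(t-\mathbf i)^{-1}.
$$

For $u=\pm(t-\mathbf i)^{-1}$ we have $u''=2u^3$, so $P(\gamma)$ would require

$$
4\gamma+2=\pm4(t+\mathbf i)(t-\mathbf i)^{-1}.
$$

This fails for every constant $\gamma$, so the order of the factors must be changed. The sign must be changed too, because $\eta_{-1}^{-1}\eta_{-1}'=x^{-1}$ solves $P(\tfrac12)$. Its negative solves $P(-\tfrac32)=P(\beta-1)$, as Theorem 2 states.
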